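\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathrm{vol}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\Ric}{\mathrm{Ric}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Midpoints, volume growth and asymptotic cones]{Midpoints, volume growth and the dimension of asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu Ye proved that if an open manifold $M$ with nonnegative Ricci curvature is conic at infinity, then the upper box dimension of one of its asymptotic cones does not exceed the infimum of its volume growth order.

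We give a short and elementary proof of this theorem. It combines Bishop's comparison on $M$ with an identity for midpoints in a metric cone. It needs neither a measure nor a curvature condition on the limit space, and it bounds the packing numbers of the cone with no loss in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be an open (that is, complete and noncompact) manifold with $\Ric_M\geq0$. Fix $p\in M$ and write $V(r)=\V(B_r(p))$. The function $V$ grows at most like $r^n$ by Bishop's comparison theorem, and at least linearly by a theorem of Calabi and Yau (see \cite{Yau}). Hence the infimum of the volume growth order,
$$\IV(M)=\liminf_{r\to\infty}\frac{\ln V(r)}{\ln r},$$
lies in $[1,n]$.

An asymptotic cone of $M$ is a pointed Gromov-Hausdorff limit $(Y,y)$ of rescalings $(r_i^{-1}M,p)$ with $r_i\to\infty$. By Gromov's precompactness theorem, every such sequence of rescalings subconverges to a proper metric space. Following \cite{Ye}, we call $M$ \emph{conic at infinity} if all its asymptotic cones are metric cones. The base point $y$ is allowed to differ from the apex.

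Ye \cite{Ye} asked whether the volume growth order bounds the dimension of some, or every, asymptotic cone. For the Hausdorff dimension, Tapp \cite[Theorem 5.4.1]{Tapp} had obtained such a bound when $0\leq\mathrm{sec}_M\leq K$; see \cite{Ye} for this and further history. The first main theorem of \cite{Ye} gives the bound for one asymptotic cone of any manifold that is conic at infinity. The purpose of this paper is to prove that theorem more simply.

\begin{mainthm}[Ye]\label{main}
Suppose that the open manifold $M^n$ has $\Ric_M\geq0$ and is conic at infinity. Then some asymptotic cone $(Y,y)$ of $M$ satisfies
$$\dim_{ub}(Y)\leq\IV(M).$$
\end{mainthm}

Here $\dim_{ub}$ is the upper box dimension, defined in Section 2. Our proof gives slightly more. With $k=\IV(M)$, an $\epsilon$-separated subset of a fixed ball of $Y$ has $O(\epsilon^{-k})$ points; see (\ref{final}). In particular, bounded subsets of $Y$ have finite $k$-dimensional Hausdorff measure.

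To our knowledge, the only earlier proof of Theorem \ref{main} is the one in \cite[Section 2]{Ye}. There, a slope lemma produces a cone $Y=C(X)$ carrying a renormalized limit measure \cite{CC} of slow growth. The Brunn-Minkowski inequality on $Y$, which comes from the theory of curvature-dimension bounds \cite{Sturm}, is used to move a unit ball toward separated points of a sphere of radius $R$, stopping at about $R/9$ different times. The resulting two-parameter family of sets is shown to be disjoint by one angular and one radial estimate. Finally, the formula $\dim_{ub}C(X)=\dim_{ub}X+1$ relates the count to the dimension of $Y$.

We keep two ideas of Ye: to blow down at scales beyond which the volume grows slowly, and to obtain disjoint sets by contracting one ball toward separated points. The simplification comes from choosing these points in a solid ball of $Y$ and using midpoints only. In a metric cone with apex $o$, every midpoint $m$ of two points $q,z$ satisfies
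\begin{equation}\label{identity}
d(2m,z)=d(o,q),
\end{equation}
where $2m$ is the image of $m$ under dilation by $2$. So if $q$ is confined to a bounded set, then $m$ determines $z$ up to a bounded error. This one fact replaces the time parameter, both disjointness estimates and the dimension formula. Moreover, we add up volumes in $M$ itself, so that limit measures and synthetic Ricci bounds are not needed. The only results we quote are Bishop's comparison and Gromov's precompactness theorem.

Section 2 contains the proof of Theorem \ref{main}. It has two steps: the choice of scales (Lemma \ref{scales}) and a packing estimate (Proposition \ref{packing}). In Section 3, we note that the packing estimate also recovers Ye's theorem on stable volume growth.

\tableofcontents

\section{Volume growth and packing in an asymptotic cone}

We begin with the choice of scales. The next lemma plays the role of the slope lemma \cite[Lemma 2.1]{Ye}, whose idea Ye traces to Gromov \cite{Gromov}. Such scales are a one-sided form of the P\'olya peaks of function theory (cf.\ \cite{DS}). We find them by taking a maximum.

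\begin{lem}\label{scales}
Let $M$ be an open manifold with $\Ric_M\geq0$, and let $k=\IV(M)$. For each $i\in\mathbb{N}_+$ there is an $r_i\geq i$ such that
$$V(Lr_i)\leq L^{k+\frac1i}\,V(r_i),\quad\forall L\in[1,i].$$
\end{lem}

\begin{proof}
Put $s=k+\frac1i$ and $g(r)=V(r)/r^s$. Since $s>k$, we have $\liminf_{r\to\infty}g(r)=0$, so there is a $T>i$ with $g(T)<i^{-s}g(i)$. Let $r_i$ be a maximum point of the continuous function $g$ on $[i,T]$. Then
$$\Big(\frac{r_i}{T}\Big)^s=\frac{V(r_i)}{V(T)}\cdot\frac{g(T)}{g(r_i)}\leq\frac{g(T)}{g(i)}<i^{-s}.$$
Thus $[r_i,ir_i]\subset[i,T]$, and so $g(Lr_i)\leq g(r_i)$ for all $L\in[1,i]$.
\end{proof}

We now fix notation. For a bounded subset $A$ of a metric space $Y$, let $\mathrm{Cap}(A;\epsilon)$ be the supremum of the cardinalities of finite subsets of $A$ whose points have mutual distances at least $\epsilon$. Then
$$\dim_{ub}(Y)=\sup_{A\text{ bounded}}\ \limsup_{\epsilon\to0}\frac{\ln\mathrm{Cap}(A;\epsilon)}{\ln(1/\epsilon)}.$$
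A point $m$ is a \emph{midpoint} of $q$ and $z$ if $d(q,m)=d(m,z)=\frac12d(q,z)$.

The metric cone $C(X)$ is the space $X\times[0,\infty)$, with $X\times\{0\}$ identified to the apex $o$, and with the distance given by
\begin{equation}\label{cosine}
d\big((x,t),(x',t')\big)^2=t^2+t'^2-2tt'\cos\min\{d_X(x,x'),\pi\}.
\end{equation}
For $u=(x,t)$ and $\lambda\geq0$, we write $\lambda u=(x,\lambda t)$. For $\lambda>0$, the dilation $u\mapsto\lambda u$ is a bijection that fixes $o$ and multiplies all distances by $\lambda$.

The following estimate holds along any sequence of scales.

\begin{prop}\label{packing}
Let $M^n$ be an open manifold with $\Ric_M\geq0$. Suppose that $(r_i^{-1}M,p)\to(Y,y)$, where $Y$ is a metric cone with apex $o$, and put $a=1+d(o,y)$. Then for all $0<\epsilon\leq\rho$,
$$\mathrm{Cap}(B_\rho(o);\epsilon)\leq2^n\liminf_{i\to\infty}\frac{V(Lr_i)}{V(r_i)},\quad\text{where } L=\frac{6a\rho}{\epsilon}.$$
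\end{prop}

Its proof uses two facts about midpoints, one in $Y$ and one in $M$. The first is the midline theorem of plane geometry. It could be read off from the standard description of geodesics in a cone \cite[Section 3.6]{BBI}, but it also follows directly from (\ref{cosine}).

\begin{lem}\label{midline}
In a metric cone with apex $o$, if $m$ is a midpoint of $q$ and $z$, then $d(2m,z)=d(o,q)$.
\end{lem}

\begin{proof}
By (\ref{cosine}), the functions $P(\lambda)=d(\lambda m,q)^2$ and $Q(\lambda)=d(\lambda m,z)^2$ are polynomials in $\lambda\geq0$ of degree at most two. In both, the coefficient of $\lambda^2$ is $c=d(o,m)^2$. We have $P(1)=Q(1)$, and the triangle inequality gives
$$P(\lambda)+Q(\lambda)\geq\tfrac12\big(d(\lambda m,q)+d(\lambda m,z)\big)^2\geq\tfrac12d(q,z)^2=P(1)+Q(1).$$
So $P+Q$ has a minimum at $\lambda=1$, and $Q'(1)=-P'(1)$. Therefore
\[
Q(2)=Q(1)+Q'(1)+c=P(1)-P'(1)+c=P(0).\qedhere
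\]
\end{proof}

The second fact is a well-known case of the measure contraction property of smooth manifolds (cf.\ \cite{Ohta}). We include its derivation from Bishop's comparison.

\begin{lem}\label{contraction}
Let $M^n$ be complete with $\Ric_M\geq0$, let $z\in M$, and let $D\subset M$ be compact. Let $Z$ be the (compact) set of all midpoints of $q$ and $z$, as $q$ ranges over $D$. Then $\V(Z)\geq2^{-n}\V(D)$.
\end{lem}

\begin{proof}
Let $U\subset T_zM$ be the open star-shaped domain inside the tangent cut locus. The map $\exp_z$ is a diffeomorphism from $U$ onto an open set of full measure. Bishop's comparison states that its Jacobian $J$ is nonincreasing along rays from the origin in $U$ (see \cite[Chapters 5 and 7]{Petersen}). Put $E=U\cap\exp_z^{-1}(D)$. Then $\frac12E\subset U$ and $\exp_z(\frac12E)\subset Z$, so
\[
\V(Z)\geq2^{-n}\int_EJ(v/2)\,dv\geq2^{-n}\int_EJ(v)\,dv=2^{-n}\V(D).\qedhere
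\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{packing}]
Take $N$ points of $B_\rho(o)$ with mutual distances at least $\epsilon$, and dilate them by $3a/\epsilon$. This gives points $z_1,\dots,z_N\in B_{L/2}(o)$ with mutual distances at least $3a$.

In $M_i=r_i^{-1}M$, choose points $z_{ij}$ that converge to $z_j$ as $i\to\infty$. Let $D_i$ be the closed unit ball of $M_i$ centered at $p$. Let $Z_{ij}\subset M_i$ be the set of all midpoints of $q$ and $z_{ij}$, as $q$ ranges over $D_i$.

\begin{claim}\label{disjoint}
For all large $i$, the sets $Z_{i1},\dots,Z_{iN}$ lie in the ball $B_L(p)$ of $M_i$ and are pairwise disjoint.
\end{claim}

Granting the claim, we apply Lemma \ref{contraction} in $M_i$ to each $Z_{ij}$ and sum over $j$. In terms of the metric of $M$, this gives
$$N\cdot2^{-n}V(r_i)\leq V(Lr_i)$$
for all large $i$, which proves the proposition.

Proof of Claim \ref{disjoint}: We have $d(y,z_j)<\frac L2+a-1$, so $d(p,z_{ij})<\frac L2+a-1$ for large $i$. If $m$ is a midpoint of $q\in D_i$ and $z_{ij}$, then
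$$d(p,m)\leq1+\tfrac12d(q,z_{ij})<1+\tfrac L4+\tfrac a2<L,$$
because $L\geq6a\geq6$. This proves the inclusion.

If disjointness fails for infinitely many $i$, then along a subsequence there are points $m_i\in Z_{ij}\cap Z_{il}$ for a fixed pair $j\neq l$. Thus $m_i$ is a midpoint of $q_i$ and $z_{ij}$, and also of $q_i'$ and $z_{il}$, for some $q_i,q_i'\in D_i$. These points stay at bounded distance from $p$, so along a further subsequence $m_i,q_i,q_i'$ converge to points $m,q,q'\in Y$. Distances pass to the limit. Hence $m$ is a midpoint of $q$ and $z_j$, and also of $q'$ and $z_l$, while $d(o,q)\leq a$ and $d(o,q')\leq a$. By Lemma \ref{midline},
$$3a\leq d(z_j,z_l)\leq d(z_j,2m)+d(2m,z_l)=d(o,q)+d(o,q')\leq2a,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\IV(M)$ and take the scales $r_i$ of Lemma \ref{scales}. For every fixed $L\geq1$, they satisfy $\limsup_{i\to\infty}V(Lr_i)/V(r_i)\leq L^k$. A subsequence of $(r_i^{-1}M,p)$ converges to an asymptotic cone $(Y,y)$, which by hypothesis is a metric cone with some apex $o$. With $a=1+d(o,y)$, Proposition \ref{packing} gives
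\begin{equation}\label{final}
\mathrm{Cap}(B_\rho(o);\epsilon)\leq2^n\Big(\frac{6a\rho}{\epsilon}\Big)^k,\quad\forall\,0<\epsilon\leq\rho.
\end{equation}
Every bounded subset of $Y$ lies in some $B_\rho(o)$, so $\dim_{ub}(Y)\leq k$.
\end{proof}

\section{Stable volume growth}

When the volume ratios are controlled at all large scales, no choice of scales is needed. Proposition \ref{packing} then gives the theorem of \cite[Section 4.2]{Ye} at once.

\begin{maincor}[Ye]\label{stable}
Suppose that the open manifold $M^n$ has $\Ric_M\geq0$ and is conic at infinity. If there are constants $C_1,C_2>0$ with $C_1r^k\leq V(r)\leq C_2r^k$ for all $r>1$, then every asymptotic cone $Y$ of $M$ satisfies $\dim_{ub}(Y)\leq k$.
\end{maincor}

\begin{proof}
For $r>1$ and $L\geq1$, we have $V(Lr)/V(r)\leq(C_2/C_1)L^k$. By Proposition \ref{packing}, every asymptotic cone satisfies (\ref{final}) with the right side multiplied by $C_2/C_1$.
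\end{proof}

\begin{rem}
This argument only needs $\mathrm{RV}(L)=O(L^k)$ as $L\to\infty$, where $\mathrm{RV}(L)=\limsup_{r\to\infty}V(Lr)/V(r)$ is the relative volume growth function of Navarro-Pan-Zhu \cite{NPZ}.
\end{rem}

\end{document}
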